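\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thr}{\operatorname{thr}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dvH}{\vec d_{\mathrm H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fr\'echet mean set estimation without entropy or variance assumptions]{Fr\'echet mean set estimation in the Hausdorff metric,\\ without entropy or variance assumptions}
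\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By how much must one relax the empirical Fr\'echet $p$-mean set so that it converges almost surely, in the Hausdorff metric, to the population one? Blanchard and Jaffe showed that the threshold is $\sigma_p(\mu)\sqrt{\log\log n/n}$ under Dudley's entropy condition and $2p-2$ moments. We remove both hypotheses. A Gaussian series test locates the threshold for every Heine--Borel space, every distribution with $p-1$ moments and every deterministic rate, up to an error that is negligible against the fluctuations of one scalar random walk. We then find the weakest entropy condition under which the constant $\sigma_p(\mu)$ remains correct, characterize geometrically when consistency holds at the critical constant, and compute the threshold for heavy tails. Finally, for $p>1$, consistent estimation is possible in every Heine--Borel space under any moment condition that grows faster than the $(p-1)$th. With exactly $p-1$ moments no estimator of any kind is consistent, even on the integers.
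\end{abstract}

\maketitle

\section{Introduction}

Shapes, networks and phylogenetic trees are naturally modeled as points of a metric space, and a distribution of such objects is usually summarized by its Fr\'echet mean. Without convexity this mean need not be unique, so the object to be estimated is a set. The strong laws for the empirical mean set \cite{Ziezold,Schotz,EvansJaffe,Jaffe} are one-sided: each empirical mean ends up near a population mean, but some population means may be missed infinitely often. One can repair this by keeping the near-minimizers of the empirical criterion, as is done in partially identified models \cite{CHT} and as Sch\"otz \cite{Schotz} suggested for Fr\'echet means. This paper asks how large the tolerance has to be.

\medskip

Fix $p\ge1$ and a \emph{Heine--Borel (HB) space} $(X,d)$, meaning that the closed balls $B_r(x)$ are compact. Fix a point $o\in X$, and let $\Pcal_q(X)$ be the set of Borel probability measures under which $d^q(o,\cdot)$ is integrable. Let $Y,Y_1,Y_2,\ldots$ be IID with law $\mu\in\Pcal_{p-1}(X)$ and empirical measures $\bar\mu_n$. Put
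\[
\zeta_{x,x'}(y):=d^p(x,y)-d^p(x',y),\qquad W(x):=\E\,\zeta_{x,o}(Y),\qquad W_n(x):=\frac1n\sum_{i=1}^n\zeta_{x,o}(Y_i).
\]
The \emph{relaxed Fr\'echet mean set} is $F_p(\mu,\eps):=\{x:W(x)\le\inf W+\eps\}$, and the \emph{Fr\'echet mean set} is $F=F_p(\mu):=F_p(\mu,0)$. Write $\dvH(A,A'):=\max_{x\in A}d(x,A')$, and let $\dH$ be the Hausdorff metric. By \cite[Lemma~4.5 and Corollary~C.1]{BJ}, these sets are non-empty and compact, and
\begin{equation}\label{eq:onesided}
\dvH(F_p(\mu_n,\eps_n),F_p(\mu))\to0
\end{equation}
whenever $\eps_n\to0$ and $\mu_n\to\mu$ weakly with convergence of the $(p-1)$th moments. Almost surely this applies to $\mu_n=\bar\mu_n$.

A \emph{relaxation rate} is a sequence $\eps_n\ge0$, possibly random. We call it \emph{strongly} (\emph{weakly}) \emph{consistent} if $\dH(F_p(\bar\mu_n,\eps_n),F)\to0$ almost surely (in probability). We call it \emph{strongly inconsistent} if $\dvH(F,F_p(\bar\mu_n,\eps_n))\to0$ has probability zero.

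Let $\Ncal_K(u)$ be the $u$-covering number of $K$. Following \cite{BJ}, call $X$ an \emph{HBD space} if it is HB and $\int_0^1\sqrt{\log\Ncal_K(u)}\,du<\infty$ for every compact $K$. Set
\[
a_n:=\sqrt{\frac{\log\log n}{n}}\quad(n\ge16),\qquad
\sigma=\sigma_p(\mu):=\sup_{x,x'\in F}\sqrt{2\Var\,\zeta_{x,x'}(Y)}\in[0,\infty],
\]
with $a_n:=a_{16}$ for $n<16$. Our starting point is the following result.

\begin{theorem}[Blanchard and Jaffe {\cite[Theorem~2.3]{BJ}}]\label{thm:BJ}
Let $X$ be HBD and $\mu\in\Pcal_{2p-2}(X)$. If almost surely $\eps_n\to0$ and $\liminf\eps_n/a_n>\sigma$, then $\eps_n$ is strongly consistent and $F\subseteq F_p(\bar\mu_n,\eps_n)$ eventually. If almost surely $\limsup\eps_n/a_n<\sigma$, then $\eps_n$ is strongly inconsistent.
\end{theorem}

Those authors leave the critical rate $\sigma a_n$ open, and they predict that the threshold changes when there are fewer than $2p-2$ moments. Later work has gone in other directions. Miyazaki \cite{Miyazaki} builds confidence sets for $F$ under Donsker conditions, and Hundrieser, Eltzner and Huckemann \cite{HEH} show that estimation cannot be uniform near a distribution with several means. We know of no improvement of Theorem~\ref{thm:BJ}. Since the one-sided law \eqref{eq:onesided} needs neither entropy bounds nor extra moments, it is natural to ask the following.

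\begin{question}
In an arbitrary HB space, and with only $p-1$ moments, which relaxation rates are strongly consistent? Can one be chosen without knowing $\mu$?
\end{question}

We answer the first question up to a lower-order term. The answer to the second is yes for $p=1$ and, in general, no for $p>1$.

\section{Main results}

The least relaxation that brings the estimator within distance $r\ge0$ of every point of $F$ is
\[
T_n(r):=\sup_{x\in F}\,\min_{B_r(x)}W_n-\min_XW_n .
\]
That is, $\dvH(F,F_p(\bar\mu_n,\eps))\le r$ if and only if $T_n(r)\le\eps$. By \eqref{eq:onesided}, a rate $\eps_n\to0$ is therefore strongly consistent exactly when, for every $r>0$, almost surely $T_n(r)\le\eps_n$ eventually. We measure $T_n(r)$ against the following sequences.

\begin{definition}
A \emph{scale} is a sequence with $\alpha_n\downarrow0$ and $\sqrt n\,\alpha_n\uparrow\infty$. Let $L(y):=1+d^{p-1}(o,y)$, let $\tau_1,\tau_2,\ldots$ be independent uniform signs, independent of the data, and put $\Sigma_n:=\sum_{i\le n}\tau_iL(Y_i)$. A scale is \emph{admissible} if $\limsup_n|\Sigma_n|/(n\alpha_n)<\infty$ almost surely.
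\end{definition}

Admissibility involves only the law of $d(o,Y)$. Every $\mu\in\Pcal_{p-1}(X)$ has an admissible scale (Lemma~\ref{lem:adm}). If $\mu\in\Pcal_{2p-2}(X)$, then $a_n$ is admissible by the Hartman--Wintner law.

Given a scale, write
\[
c_n:=n\alpha_n,\qquad I_k:=\{2^k,\ldots,2^{k+1}-1\},\qquad \phi_k:=2^{k/2}\alpha_{2^k},
\]
so that $\phi_k\le\sqrt n\,\alpha_n\le\sqrt2\,\phi_k$ on $I_k$. For sequences $u_k\in\R$ and $v_k\ge0$, define
\[
\Lambda(u,v):=\inf\Big\{\lambda\in\R:\ \sum_k\exp\Big(-\frac{(u_k+\lambda\phi_k)_+^2}{2v_k}\Big)<\infty\Big\}\in[-\infty,\infty],
\]
where $0/0=0$ and $t/0=\infty$ for $t>0$. Finally, for $x,x'\in F$ let
\[
D_n(x,x';r):=\min_{B_r(x)}W_n-\min_{B_r(x')}W_n,\qquad
v_k(x,x'):=\E\big[\zeta_{x,x'}(Y)^2;\ |\zeta_{x,x'}(Y)|\le c_{2^k}\big].
\]

\begin{theorem}\label{thm:test}
Let $X$ be any HB space, $\mu\in\Pcal_{p-1}(X)$, $\alpha_n$ an admissible scale, and $\eps_n$ any deterministic rate. Put
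\[
u_k(x,x';r):=\E\min_{n\in I_k}\sqrt n\,\big(\eps_n-D_n(x,x';r)\big).
\]
Then the limit $\Lambda:=\lim_{r\downarrow0}\sup_{x,x'\in F}\Lambda\big(u(x,x';r),v(x,x')\big)$ exists, and almost surely
\[
\lim_{r\downarrow0}\ \limsup_{k\to\infty}\ \max_{n\in I_k}\frac{\sqrt n\,(T_n(r)-\eps_n)}{\phi_k}=\Lambda .
\]
In particular, a rate $\eps_n\to0$ is strongly consistent if $\Lambda<0$ and strongly inconsistent if $\Lambda>0$.
\end{theorem}

All proofs for this section are in Section~\ref{sec:proofs}, apart from two counterexamples in Appendix~\ref{sec:examples}. When $\Lambda=0$, the rate is on the threshold up to $o(\alpha_n)$: adding $\delta\alpha_n$ to it makes $\Lambda$ negative, and subtracting $\delta\alpha_n$ makes it positive, for every $\delta>0$.

The complexity of $X$ enters only through the numbers $u_k$, which account for unequal overfitting near different means. In Theorems~\ref{thm:entropy}(ii) and~\ref{thm:heavy}(i) below, $u_k$ may be replaced by $\min_{n\in I_k}\sqrt n\,\eps_n$. The test is then explicit, and it covers oscillating rates, about which Theorem~\ref{thm:BJ} is silent.

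To state the next results briefly, define the \emph{threshold} at a scale by
\[
\thr(\alpha):=\lim_{r\downarrow0}\limsup_{n\to\infty}T_n(r)/\alpha_n .
\]
A random rate $\eps_n\to0$ is strongly consistent if almost surely $\liminf\eps_n/\alpha_n>\thr(\alpha)$. It is strongly inconsistent if almost surely $\limsup\eps_n/\alpha_n<\thr(\alpha)$. We first determine how far Theorem~\ref{thm:BJ} extends as stated. The relevant condition is
\begin{equation}\label{eq:H}
\int_\delta^1\sqrt{\log\Ncal_K(u)}\,du=o\big(\sqrt{\log\log(1/\delta)}\big)\quad\text{as }\delta\downarrow0,\text{ for every compact }K.\tag{H}
\end{equation}

\begin{theorem}\label{thm:entropy}
Let $p\ge1$.
\begin{itemize}
\item[(i)] For every HB space and every $\mu\in\Pcal_{p-1}(X)$, almost surely $\thr(a)\ge\sigma_p(\mu)$.
\item[(ii)] If $X$ is an HB space satisfying \eqref{eq:H} and $\mu\in\Pcal_{2p-2}(X)$, then almost surely $\thr(a)=\limsup_nT_n(0)/a_n=\sigma_p(\mu)$. Hence all conclusions of Theorem~\ref{thm:BJ} hold.
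\item[(iii)] Let $H:(0,1]\to[0,\infty)$ be non-increasing, and suppose that $\int_\delta^1\sqrt{H(u)}\,du$ is not $o(\sqrt{\log\log(1/\delta)})$. Then there are a compact space $X$ with $\Ncal_X\le5e^H$, a measure $\mu$, and a number $c>\sigma_p(\mu)>0$ such that the rate $ca_n$ is not even weakly consistent.
\end{itemize}
\end{theorem}

So the lower half of Theorem~\ref{thm:BJ} needs no extra hypothesis. For the upper half, \eqref{eq:H} is only slightly weaker than Dudley's condition, and (iii) shows that no weaker bound on covering numbers will do.

We turn to the critical constant. Call $x\in F$ \emph{extremal} if $2\Var\,\zeta_{x,x'}(Y)=\sigma^2$ for some $x'\in F$. Call $x\in F$ \emph{isolated} if $d(z,\cdot)=d(x,\cdot)$ on $\supp(\mu)$ for all $z\in F$ close enough to $x$. When $\mu$ has full support, this just means that $x$ is an isolated point of $F$.

\begin{theorem}\label{thm:critical}
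Let $X$ be an HB space satisfying \eqref{eq:H}, let $\mu\in\Pcal_{2p-2}(X)$, and suppose $\sigma>0$.
\begin{itemize}
\item[(i)] If no extremal point is isolated, then every random rate with $\eps_n\to0$ and $\liminf\eps_n/a_n\ge\sigma$ almost surely is strongly consistent. This includes $\sigma a_n$.
\item[(ii)] If some extremal point is isolated, then some deterministic rate with $\eps_n/a_n\to\sigma$ is strongly inconsistent.
\item[(iii)] Suppose in addition that $\log\Ncal_K(u)=O(u^{-s})$ on compact sets for some $0<s<2$, that $\E L(Y)^q<\infty$ for some $q>2$, and that $W(z)-\min W\ge b\,d(z,F)^\gamma$ near $F$ for some $b,\gamma>0$. Then $\sigma a_n$ is strongly consistent if and only if no extremal point is isolated.
\end{itemize}
\end{theorem}

The growth condition in (iii) cannot be dropped (Proposition~\ref{prop:flat}).

Next we treat heavy tails. Say that $\mu$ has \emph{separating tails} if $p>1$, the support of $\mu$ is unbounded, and there is $\eta>0$ such that
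\[
\P\Big(\max_{x,x'\in F}|d(x,Y)-d(x',Y)|\ge\eta\ \Big|\ d(o,Y)>t\Big)\ge\eta\qquad\text{for all large }t.
\]
In words, a fixed fraction of the outliers prefer one mean to another. For $p>1$, every distribution on $\Z$ with unbounded support and two means has this property.

\begin{theorem}\label{thm:heavy}
Let $X$ be an HB space, $\mu\in\Pcal_{p-1}(X)$, and $\alpha_n$ any scale.
\begin{itemize}
\item[(i)] If $X$ is HBD and $\alpha_n$ is admissible, then almost surely
\[
\thr(\alpha)=\sigma_\alpha:=\sup_{x,x'\in F}\inf\Big\{s>0:\sum_k\exp\Big(-\frac{s^2\phi_k^2}{2v_k(x,x')}\Big)<\infty\Big\}.
\]
\item[(ii)] If $\mu$ has separating tails and $\alpha_n$ is not admissible, then almost surely $\thr(\alpha)=\infty$.
\item[(iii)] Let $X$ be HBD and let $\mu$ have separating tails. Let $\eps_n\downarrow0$ be positive and deterministic, with $n^\beta\eps_n$ non-decreasing for some $\beta<1/2$. Then $\eps_n$ is strongly consistent if and only if
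\[
\sum_n\P\big(d^{p-1}(o,Y)>n\eps_n\big)<\infty .
\]
In particular, for $1<q<2$, the rate $n^{1/q-1}$ is strongly consistent if and only if $\mu\in\Pcal_{q(p-1)}(X)$.
\end{itemize}
\end{theorem}

This confirms the prediction of \cite{BJ}. The threshold depends on the tails of $\mu$, so it remains to ask when estimation is possible without knowing them. Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\Phi(t)\ge t^{p-1}$. Let $\Pcal_\Phi(X)$ be the set of $\mu$ under which $\Phi(d(o,\cdot))$ is integrable.

\begin{theorem}\label{thm:exist}
Let $X$ be an HB space.
\begin{itemize}
\item[(i)] If $p=1$, or $X$ is compact, or $\Phi(t)/t^{p-1}\to\infty$, then a single deterministic rate is strongly consistent for all $\mu\in\Pcal_\Phi(X)$.
\item[(ii)] Let $p>1$. Suppose that some $\mu_0\in\Pcal_\Phi(X)$ has $F_p(\mu_0)=\{x,x'\}$, and that there are points $y_j$ with
\[
d(o,y_j)\to\infty,\qquad \inf_j\big(d(x,y_j)-d(x',y_j)\big)>0,\qquad \Phi(d(o,y_j))=O(d^{p-1}(o,y_j)).
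\]
Then no sequence of set-valued estimators converges to $F_p(\mu)$ in $\dH$, in probability, for all $\mu\in\Pcal_\Phi(X)$.
\end{itemize}
\end{theorem}

Whenever $\liminf_t\Phi(t)/t^{p-1}<\infty$, part (ii) applies to $X=\Z$ with $\mu_0$ uniform on $\{0,1\}$. It also applies to the flat cone $\R^2/\{\pm1\}$, with $\mu_0$ uniform on the images of the two coordinate vectors. Hence \emph{consistent estimation over $\Pcal_\Phi$ is possible in every HB space if and only if $p=1$ or $\Phi(t)/t^{p-1}\to\infty$.} For $p>1$, the one-sided law \eqref{eq:onesided} thus has no two-sided counterpart under the same moment assumption.

We comment on the method. In this generality there is no functional law of the iterated logarithm. Instead, we write the minimum of $W_n$ over a small ball as its value at the center plus a remainder that depends little on each observation. Harris's inequality compares the tail of this remainder with that of $\Sigma_n$. The remainder is therefore nearly deterministic, however large it may be, and what is left is a scalar random walk.

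Several ideas are borrowed. Reducing an almost sure statement to expectations is the strategy behind the law of the iterated logarithm in Banach spaces \cite{AKL,LT88}, from which Theorem~\ref{thm:entropy}(ii) could also be derived. Constants such as $\sigma_\alpha$ come from Einmahl and Li \cite{EL}, whose Theorem~5 gives another route to Theorem~\ref{thm:heavy}(i). Theorem~\ref{thm:heavy}(iii) is modeled on Feller's theorem \cite{FellerInf}. Up to constants, Lemma~\ref{lem:harris}(a) also follows from Montgomery-Smith's estimates \cite{MS}. Theorem~\ref{thm:exist} parallels the result of Dembo and Peres \cite{DP} that fewer hypotheses about a real mean can be tested with one moment than with more. For $p=2$ on $\Z$, part (ii) is a close relative of their result.

Some questions remain. We decide the boundary case $\Lambda=0$ only in the situations of Theorem~\ref{thm:critical}, and we evaluate $u_k$ only under entropy bounds. Also, when $\sigma=0$ or the tails are not separating, the true threshold may be of smaller order than every admissible scale. Our results do not identify its order in that case.

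\section{Application to phylogenetics}

The tropical projective space used for tree data in \cite{BJ} is $\R^k/\R\mathbf 1$ with the norm $\max_ix_i-\min_ix_i$, and the exponent is $p=1$. The simulations in \cite[Section~3.1]{BJ} include the exact critical rate, which Theorem~\ref{thm:BJ} does not cover. That rate is in fact consistent.

\begin{corollary}
Let $X$ be a finite-dimensional normed space, let $p=1$, and let $\mu$ be any distribution with $\sigma_1(\mu)>0$. Then $ca_n$ is strongly consistent if and only if $c\ge\sigma_1(\mu)$.
\end{corollary}

\begin{proof}
The set $F$ is convex. For $x,x'\in F$ and $t\in[0,1]$, the function
\[
y\mapsto(1-t)\|x-y\|+t\|x'-y\|-\|(1-t)x+tx'-y\|
\]
is continuous and non-negative, and its integral is zero. So $\|\cdot-y\|$ is affine on $F$ for every $y\in\supp(\mu)$, as in \cite[Lemma~3.3]{BJ}. If some point of $F$ were isolated, all these affine functions would be constant, and $\sigma_1(\mu)$ would vanish. Now apply Theorems~\ref{thm:critical}(i) and~\ref{thm:entropy}(i).
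\end{proof}

\section{Proof of results}\label{sec:proofs}

Subsection~\ref{subsec:defs} fixes notation and Subsection~\ref{subsec:prob} develops the probabilistic tools. The last two subsections prove the theorems.

\subsection{Basic definitions}\label{subsec:defs}

From now on $K:=\{z:d(z,F)\le1\}$, which is compact, and $L_i:=L(Y_i)$. By the mean value theorem and the triangle inequality, there is $\kappa$ such that
\begin{equation}\label{eq:lip}
|\zeta_{z,z'}(y)|\le\kappa\,d(z,z')L(y)\qquad(z,z'\in K,\ y\in X).
\end{equation}
The same holds on any bounded set, with a different constant. The letter $C$ denotes finite deterministic constants that may change from line to line. For measurability we refer to \cite[Appendix~A]{BJ}.

Every scale satisfies $c_{2n}\le2c_n$ and $c_{mn}\ge\sqrt m\,c_n$. The second bound shows that convergence of $\sum_n\P(L(Y)>\eta c_n)$ does not depend on $\eta>0$.

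Call a measurable function $\xi(y_1,\ldots,y_n)$ \emph{$\rho$-stable} if replacing any one $y_i$ by $y_i'$ changes it by at most $\rho(L(y_i)+L(y_i'))$. Maxima and minima of $\rho$-stable functions are $\rho$-stable. By \eqref{eq:lip}, for $x,x'\in F$ and $r\le1$,
\begin{equation}\label{eq:decomp}
nD_n(x,x';r)=\sum_{i\le n}\zeta_{x,x'}(Y_i)+R_n,\qquad
R_n:=\min_{z\in B_r(x)}\sum_{i\le n}\zeta_{z,x}(Y_i)-\min_{z\in B_r(x')}\sum_{i\le n}\zeta_{z,x'}(Y_i),
\end{equation}
where $R_n$ is $2\kappa r$-stable and $\E\zeta_{x,x'}(Y)=0$. Also $|D_n(x,x';r)|\le T_n(r)$.

We use symmetrization, L\'evy's inequality, the contraction principle, Gaussian concentration and Dudley's chaining bound in their standard forms \cite{LT91,vdVW}. The first two give
\begin{equation}\label{eq:max}
\E\max_{n\le N}\|Z_n\|\le4\,\E\|Z_N\|
\end{equation}
for partial sums $Z_n$ of independent centered vectors and any seminorm. We also use three results on sums $S_n$ of IID centered real variables distributed as $\zeta$.
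\begin{itemize}
\item \emph{Einmahl} \cite[Theorem~2]{Einmahl}. Let $c_n=n\alpha_n$ for a scale $\alpha_n$, and suppose $\sum_n\P(|\zeta|\ge c_n)<\infty$. Put $v(t):=\E[\zeta^2;|\zeta|\le t]$. On a rich enough space there are IID standard normal variables $\gamma_i$ with $S_n=\sum_{i\le n}\sqrt{v(c_i)}\,\gamma_i+o(c_n)$ almost surely.
\item \emph{Feller} \cite{FellerLIL}. Suppose $\E|\zeta|^q<\infty$ for some $q>2$, and let $v:=\E\zeta^2>0$. The probability that $S_n>\sqrt{vn(2\log\log n+t\log\log\log n)}$ infinitely often is one for $t\le3$ and zero for $t>3$.
\item \emph{Chung} \cite{Chung}. For $\eta>0$, the probability $\P(\sup_{n\ge N}|S_n|/n>\eta)$ tends to zero as $N\to\infty$, uniformly over any uniformly integrable family of laws.
\end{itemize}

\subsection{Probabilistic setting}\label{subsec:prob}

\begin{lemma}\label{lem:adm}
Let $\mu\in\Pcal_{p-1}(X)$.
\begin{itemize}
\item[(a)] A scale is admissible if and only if $\sum_k\P(|\Sigma_{2^k}|>Cc_{2^k})<\infty$ for some $C$.
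\item[(b)] For an admissible scale, $\sum_n\P(L(Y)>c_n)<\infty$ and $\E|\Sigma_n|\le\E(\sum_{i\le n}L_i^2)^{1/2}=o(c_n)$.
\item[(c)] An admissible scale exists.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For an admissible scale, $\limsup|\Sigma_n|/c_n$ is constant by the zero-one law. The variables $\Sigma_{2^{k+1}}-\Sigma_{2^k}$ are independent, have the laws of $\Sigma_{2^k}$, and are eventually at most $Cc_{2^k}$ in absolute value. So the series converges by Borel--Cantelli. The converse follows from L\'evy's inequality.

(b) Likewise $L_n\le Cc_n$ eventually, which gives the first claim. Put $c_0:=0$ and $\pi_j:=\P(c_{j-1}<L(Y)\le c_j)$, so that $\sum_jj\pi_j<\infty$. Splitting each $L_i$ at level $c_n$, and using that $c_j/j$ decreases, gives
\[
\frac1{c_n}\E\Big(\sum_{i\le n}L_i^2\Big)^{1/2}\le\Big(\sum_{j\le n}j\pi_j\frac{c_j^2/j}{c_n^2/n}\Big)^{1/2}+\sum_{j>n}j\pi_j .
\]
Since $c_j^2/j\uparrow\infty$, this tends to zero by dominated convergence.

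(c) Since $\Sigma_n/n\to0$ almost surely, there is a deterministic sequence $\beta_n\downarrow0$ with $\beta_n\ge a_n$ such that almost surely $|\Sigma_n|\le n\beta_n$ eventually. Take $\alpha_n:=\max_{m\le n}\beta_m\sqrt{m/n}$.
\end{proof}

\begin{lemma}\label{lem:harris}
Let $f:\{\pm1\}^n\to\R$, let $M_1,\ldots,M_n\ge0$, and put $S:=\sum_i\tau_iM_i$. Let $t\ge0$.
\begin{itemize}
\item[(a)] If $f$ is odd and flipping coordinate $i$ changes $f$ by at most $2M_i$, then $\P(|f(\tau)|>3t)\le3\P(|S|>t)$.
\item[(b)] If raising coordinate $i$ increases $f$ by at least $2M_i$, then $\P(|f(\tau)|>t)\ge\frac14\P(|S|>t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Harris's inequality \cite{Harris} says that two increasing events on the cube are non-negatively correlated, and so are two decreasing events.

(a) The functions $S+f$ and $S-f$ are odd and increasing. Hence
\[
\P(S>t)\ge\P(S+f>2t,\ S-f\ge0)\ge\tfrac12\P(S+f>2t).
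\]
Therefore $\P(f>3t)\le\P(S+f>2t)+\P(-S>t)\le3\P(S>t)$, and the claim follows by symmetry.

(b) The function $h:=f-S$ is increasing. If $\P(h\ge0)\ge\frac12$, then $\P(f>t)\ge\P(S>t,\,h\ge0)\ge\frac12\P(S>t)$. Otherwise use the decreasing events $\{S<-t\}$ and $\{h\le0\}$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\alpha_n$ be admissible. There is $C_0$, depending only on the scale and the law of $L(Y)$, such that any $\rho$-stable variables $\xi_k=\xi_k(Y_1,\ldots,Y_{2^{k+1}})$ satisfy
\[
\E|\xi_k-\E\xi_k|=o(c_{2^k}),\qquad\limsup_k|\xi_k-\E\xi_k|/c_{2^k}\le C_0\rho\quad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
Assume $\rho>0$ and let $N=2^{k+1}$. Take an independent copy $Y'$ of the sample, and put $\xi_k':=\xi_k(Y')$. Let $Y^\tau$ have $i$th entry $Y_i$ if $\tau_i=1$ and $Y_i'$ otherwise. Then $f(\tau):=\xi_k(Y^\tau)-\xi_k(Y^{-\tau})$ has the law of $\xi_k-\xi_k'$. Conditionally on both samples, Lemma~\ref{lem:harris}(a) applies with $M_i=\rho(L(Y_i)+L(Y_i'))$. This gives
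\[
\P(|\xi_k-\xi_k'|>6\rho t)\le6\P(|\Sigma_N|>t).
\]
Integrating, $\E|\xi_k-\E\xi_k|\le36\rho\E|\Sigma_N|$, which is $o(c_{2^k})$ by Lemma~\ref{lem:adm}(b). By Markov's inequality, $|\xi_k'-\E\xi_k|\le72\rho\E|\Sigma_N|$ with probability at least $\frac12$. Hence
\[
\P\big(|\xi_k-\E\xi_k|>6\rho t+72\rho\E|\Sigma_N|\big)\le12\P(|\Sigma_N|>t).
\]
Take $t=Cc_N$ and apply Lemma~\ref{lem:adm}(a) and Borel--Cantelli.
\end{proof}

The next result contains the main work.

\begin{proposition}\label{prop:walk}
Let $\alpha_n$ be admissible. Let $\zeta$ be measurable with $|\zeta|\le CL$ and $\E\zeta(Y)=0$, and let each $Q_n=Q_n(Y_1,\ldots,Y_n)$ be $\rho$-stable. Put
\[
S_n:=\sum_{i\le n}\zeta(Y_i),\qquad\Xi_k:=\max_{n\in I_k}\frac{S_n+Q_n}{\sqrt n},\qquad u_k:=-\E\Xi_k,\qquad v_k:=\E[\zeta(Y)^2;|\zeta(Y)|\le c_{2^k}].
\]
Then almost surely $\Lambda(u,v)-C_0\rho\le\limsup_k\Xi_k/\phi_k\le\Lambda(u,v)+C_0\rho$.
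\end{proposition}

\begin{proof}
\emph{Step 1: Gaussian approximation.} Einmahl's theorem applies by Lemma~\ref{lem:adm}(b). Put $B_n:=\gamma_1+\cdots+\gamma_n$ and $\pi_j:=\P(c_{j-1}<|\zeta(Y)|\le c_j)$. The event defining $\pi_j$ contributes to $|v_k-v(c_i)|$ for fewer than $j$ indices $i<2^{k+1}$. So
\[
\sum_{i<2^{k+1}}\big(\sqrt{v_k}-\sqrt{v(c_i)}\big)^2\le\sum_{j\le2^{k+1}}jc_j^2\pi_j .
\]
For these $j$ we have $c_j^2/c_{2^k}^2\le4j/2^{k+1}$. After division by $c_{2^k}^2$, the right sides therefore sum over $k$ to at most $8\sum_jj\pi_j<\infty$. By Kolmogorov's inequality and Borel--Cantelli,
\begin{equation}\label{eq:approx}
\max_{n\in I_k}|S_n-\sqrt{v_k}B_n|=o(c_{2^k})\quad\text{almost surely}.
\end{equation}

By \eqref{eq:max}, symmetrization and Lemma~\ref{lem:adm}(b), we have $\E\max_{n\in I_k}|S_n|=o(c_{2^k})$. This maximum is $C$-stable, so by Lemma~\ref{lem:stable} it is eventually at most $Cc_{2^k}$. By \eqref{eq:approx}, the independent Gaussian variables $\sqrt{v_k}(B_{2^{k+1}-1}-B_{2^k})$ are then eventually bounded by $Cc_{2^k}$. Borel--Cantelli gives a constant $C_1$ with
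\begin{equation}\label{eq:gauss}
\sum_k\exp(-C_1\phi_k^2/v_k)<\infty,\qquad\text{and hence}\qquad\sqrt{v_k}=o(\phi_k).
\end{equation}

\emph{Step 2: freezing the remainder.} Fix $m\ge1$. For $k\ge m$, cut $I_k$ into $2^m$ intervals $J$ of equal length, and put $\xi_J:=\max_{n\in J}Q_n/\sqrt n$. Each $2^{k/2}\xi_J$ is $\rho$-stable. By Lemma~\ref{lem:stable}, $\max_J|\xi_J-\E\xi_J|$ has expectation $o(\phi_k)$, and it is almost surely at most $(C_0\rho+o(1))\phi_k$. Since $\E\max_{I_k}|S_n|/\sqrt n=o(\phi_k)$, it follows that
\[
\max_J\E\xi_J=-u_k+o(\phi_k).
\]
Let $J_k$ attain this maximum, and put $U_n:=B_n/\sqrt n$. With \eqref{eq:approx}, we get almost surely
\begin{equation}\label{eq:sandwich}
\sqrt{v_k}\min_{J_k}U_n-u_k-(C_0\rho+o(1))\phi_k\ \le\ \Xi_k\ \le\ \sqrt{v_k}\max_{I_k}U_n-u_k+(C_0\rho+o(1))\phi_k .
\end{equation}
Write $e_k(\lambda)$ for the $k$th term of the series defining $\Lambda(u,v)$.

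\emph{Step 3: upper bound.} Let $\lambda>\Lambda(u,v)$. Then $\sum_ke_k(\lambda)<\infty$, so $u_k+\lambda\phi_k>0$ eventually. Since $\E\max_{I_k}U_n\le C$, Gaussian concentration gives
\[
\P\Big(\sqrt{v_k}\max_{I_k}U_n>u_k+\lambda\phi_k+C\sqrt{v_k}\Big)\le e_k(\lambda)
\]
for large $k$. Borel--Cantelli, \eqref{eq:gauss} and \eqref{eq:sandwich} yield $\limsup\Xi_k/\phi_k\le\lambda+C_0\rho$.

\emph{Step 4: lower bound.} Let $\lambda<\Lambda(u,v)$ and $n_k:=\min J_k$. The variables
\[
N_k:=\frac{B_{n_k}-B_{2^{k-m}}}{\sqrt{n_k-2^{k-m}}}
\]
are standard normal, and they are independent along each residue class of $k$ modulo $m+1$. The series $\sum_ke_k(\lambda)$ diverges along one such class. Since $\P(N_k\ge s-1)\ge(2\pi)^{-1/2}e^{-s_+^2/2}$ for all real $s$, almost surely
\[
\sqrt{v_k}N_k\ge u_k+\lambda\phi_k-\sqrt{v_k}\quad\text{infinitely often}.
\]
This includes the indices with $v_k=0$, by our conventions. For $n\in J_k$,
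\[
|U_n-N_k|\le2^{-k/2}\big(|B_n-B_{n_k}|+|B_{2^{k-m}}|\big)+2^{1-m}|N_k|.
\]
So $\max_{J_k}|U_n-N_k|$ exceeds $C2^{-m/2}(1+s)$ with probability at most $Ce^{-s^2/2}$, where $C$ is absolute. Taking $s^2=2C_1\phi_k^2/v_k$ and using \eqref{eq:gauss}, we find that $\sqrt{v_k}\max_{J_k}|U_n-N_k|\le C2^{-m/2}\phi_k$ eventually, with $C$ independent of $m$. By \eqref{eq:sandwich}, $\limsup\Xi_k/\phi_k\ge\lambda-C_0\rho-C2^{-m/2}$. Let $m\to\infty$.
\end{proof}

\subsection{Proofs of the threshold results}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $0<r\le1$ and let $A$ be a finite $r/2$-net of $F$. For $x\in F$, the ball $B_{2r}(x)$ contains $B_r(x_0)$ for some $x_0\in A$. By \eqref{eq:onesided}, eventually a global minimizer of $W_n$ lies in $B_r(x_0')$ for some $x_0'\in A$. Hence, almost surely for large $n$,
\[
T_n(2r)\le\max_{x,x'\in A}D_n(x,x';r),\qquad\sup_{x,x'\in F}D_n(x,x';r)\le T_n(r).
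\]
Let $e(r)$ be the $\limsup$ in the theorem, and let $\Lambda(r)$ be the supremum over $x,x'$. Apply Proposition~\ref{prop:walk} to \eqref{eq:decomp}, with $Q_n=R_n-n\eps_n$ and $\rho=2\kappa r$. Do this for the pairs in $A$ and for a sequence of pairs approaching the supremum. Almost surely,
\[
e(2r)-2C_0\kappa r\le\Lambda(r)\le e(r)+2C_0\kappa r .
\]
The function $e$ is non-increasing, so it has a limit at $0$. Along any sequence $r_j\downarrow0$, the numbers $\Lambda(r_j)$ converge to this limit almost surely. This proves the identity.

If $\Lambda<0$, then $T_n(r)\le\eps_n$ eventually for every $r>0$. If $\Lambda>0$, then for some $r>0$ this fails infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(i)]
Fix $x,x'\in F$ and $0<r\le1$, and write $\zeta=\zeta_{x,x'}$ and $D_n=D_n(x,x';r)$. Let $B$ be a ball about $o$ with $b:=\mu(B)>0$. Let $n_1<n_2<\cdots$ be the indices with $Y_n\in B$.

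Condition on these indices and on the observations outside $B$. The variables $A_j:=Y_{n_j}$ are then IID with law $\mu_B:=\mu(\cdot\mid B)$, for which $a_n$ is admissible. By \eqref{eq:decomp},
\[
n_jD_{n_j}=\sum_{i\le j}\Big(\zeta(A_i)-\int\zeta\,d\mu_B\Big)+Q_j(A_1,\ldots,A_j),
\]
where $Q_j$ is $2\kappa r$-stable. Apply Proposition~\ref{prop:walk} to this sequence and to its negative. The resulting numbers $u_k^\pm$ satisfy $u_k^++u_k^-\le0$, so for each $k$ one of them is non-positive. Moreover $\phi_k^2\sim\log k$ and $v_k\to v:=\Var_{\mu_B}\zeta$. Hence, for $0<\lambda<\sqrt{2v}$, one of the two series diverges. It follows that
\[
\limsup_j\frac{n_j|D_{n_j}|}{\sqrt{j\log\log j}}\ge\sqrt{2v}-C_Br ,
\]
where $C_B$ does not depend on $r$ or on the conditioning. Since $j/n_j\to b$ and $|D_n|\le T_n(r)$, letting $r\downarrow0$ gives $\thr(a)\ge\sqrt{2bv}$. As $B\uparrow X$, we have $bv\to\Var\,\zeta(Y)\in[0,\infty]$. Now take the supremum along a sequence of pairs.
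\end{proof}

For $z,z'\in K$, let $G_n(z,z'):=\sum_{i\le n}(\zeta_{z,z'}(Y_i)-\E\zeta_{z,z'}(Y))$. Put
\[
\|G_n\|:=\sup_{z,z'\in K}|G_n(z,z')|,\qquad\omega_n(r):=\sup_{z,z'\in K,\ d(z,z')\le r}|G_n(z,z')|.
\]
Since points of $F$ minimize $W$,
\begin{equation}\label{eq:gain}
W_n(x)-W_n(z)\le G_n(x,z)/n\qquad(x\in F,\ z\in K).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:entropy}(ii) and~\ref{thm:heavy}(i)]
Symmetrize, and chain down to level $\delta\in[0,1]$ using \eqref{eq:lip}. This gives
\[
\E\|G_n\|\le C\delta n+C\,\E\Big(\sum_{i\le n}L_i^2\Big)^{1/2}\Big(1+\int_\delta^1\sqrt{\log\Ncal_K(u)}\,du\Big).
\]
In the setting of Theorem~\ref{thm:heavy}(i), take $\delta=0$ and use Lemma~\ref{lem:adm}(b). In that of Theorem~\ref{thm:entropy}(ii), take $\alpha_n=a_n$ and $\delta=n^{-1/2}$. In both cases \eqref{eq:max} yields $\E\max_{n\in I_k}\|G_n\|=o(c_{2^k})$.

By \eqref{eq:gain}, $|D_n(x,x';r)|\le2\|G_n\|/n$ for $r\le1$. So for every deterministic rate,
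\[
u_k(x,x';r)=\min_{n\in I_k}\sqrt n\,\eps_n+o(\phi_k),
\]
and the error term does not affect $\Lambda(u,v)$. For $\eps_n=c\alpha_n$ the minimum is $c\phi_k$, so $\Lambda=\sigma_\alpha-c$. Applying Theorem~\ref{thm:test} for all rational $c\ge0$ gives $\thr(\alpha)=\sigma_\alpha$. In the setting of Theorem~\ref{thm:entropy}(ii), we have $v_k(x,x')\to\Var\,\zeta_{x,x'}(Y)$ and $\phi_k^2\sim\log k$, so $\sigma_a=\sigma$.

Finally, $\max_{n\in I_k}\omega_n(r)$ is $\kappa r$-stable with mean $o(c_{2^k})$. By Lemma~\ref{lem:stable}, almost surely
\begin{equation}\label{eq:equi}
\limsup_n\omega_n(r)/c_n\le C_0\kappa r\qquad\text{for all }r>0.
\end{equation}
By \eqref{eq:gain}, $T_n(r)\le T_n(0)\le T_n(r)+\omega_n(r)/n$ for $r\le1$. Hence $\limsup T_n(0)/\alpha_n=\thr(\alpha)$. As $T_n(0)\le\eps$ means $F\subseteq F_p(\bar\mu_n,\eps)$, this also gives the inclusion in Theorem~\ref{thm:BJ}.
\end{proof}

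\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By \eqref{eq:equi} and Arzel\`a--Ascoli, the sequence $f_n:=G_n/(na_n)$ is almost surely relatively compact in $C(K\times K)$. Apply the Hartman--Wintner law on a countable dense set of triples, and extend by continuity. Almost surely, every limit point $f$ satisfies
\begin{equation}\label{eq:HW}
f(z,x')+f(x,x')\le\sqrt2\,\|\zeta_{z,x'}+\zeta_{x,x'}\|_{L^2(\mu)}\qquad(z,x,x'\in F).
\end{equation}

(i) It suffices to show that $\limsup T_n(r)/a_n<\sigma$ for each $r>0$. Suppose not. Let $x_n\in F$ attain the supremum in $T_n(r)$ up to $o(a_n)$, and let $\hat x_n$ minimize $W_n$. Pass to a subsequence along which $\liminf T_n(r)/a_n\ge\sigma$, $f_n\to f$, $x_n\to x\in F$ and $\hat x_n\to x'\in F$.

Any $z\in F\cap B_{r/2}(x)$ eventually lies in $B_r(x_n)$. By \eqref{eq:gain}, $T_n(r)\le a_nf_n(z,\hat x_n)+o(a_n)$, so $f(z,x')\ge\sigma$. This includes $z=x$. The functions $\zeta_{z,x'}$ and $\zeta_{x,x'}$ have norm at most $\sigma/\sqrt2$ in $L^2(\mu)$, while by \eqref{eq:HW} their sum has norm at least $2\sigma/\sqrt2$. They are therefore equal in $L^2(\mu)$, with norm $\sigma/\sqrt2$. By continuity, $d(z,\cdot)=d(x,\cdot)$ on $\supp(\mu)$. Thus $x$ is extremal and isolated, a contradiction.

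(ii) Let $x$ be extremal with partner $x'$, and put $S_n:=\sum_{i\le n}\zeta_{x,x'}(Y_i)$. Choose $0<r\le\frac12$ such that $d(z,\cdot)=d(x,\cdot)$ on $\supp(\mu)$ for all $z\in F\cap B_{2r}(x)$. Let $z_n$ minimize $W_n$ on $B_r(x)$. Then
\begin{equation}\label{eq:excess}
W(z_n)-\min W\le\|G_n\|/n=O(a_n),
\end{equation}
so $\delta_n:=d(z_n,F)\to0$. A point of $F$ nearest to $z_n$ lies in $B_{2r}(x)$, so $W_n$ takes the same value there as at $x$. By \eqref{eq:gain},
\begin{equation}\label{eq:critlow}
nT_n(r)\ge n\big(W_n(z_n)-W_n(x')\big)\ge S_n-\omega_n(\delta_n).
\end{equation}
By \eqref{eq:equi} and Hartman--Wintner, $\limsup T_n(r)/a_n\ge\sigma$. Choose $N_1<N_2<\cdots$ such that, with probability at least $1-2^{-j}$, some $n\in[N_j,N_{j+1})$ has $T_n(r)>(1-1/j)\sigma a_n$. The rate equal to $(1-1/j)\sigma a_n$ on $[N_j,N_{j+1})$ is strongly inconsistent.

(iii) One direction is (i). For the other, keep the notation of (ii). By \eqref{eq:excess} and the growth condition, $\delta_n\le n^{-\beta}$ eventually, with $\beta:=1/(3\gamma)$. Dudley's bound for increments \cite[Corollary~2.2.8]{vdVW}, symmetrization and \eqref{eq:max} give
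\[
\E\max_{n\in I_k}\omega_n(2^{-\beta k})\le C\,2^{k/2}\int_0^{2^{-\beta k}}u^{-s/2}\,du\le C\,2^{k/2}\,2^{-\beta(1-s/2)k}.
\]
By Markov's inequality and Borel--Cantelli, $\omega_n(\delta_n)=O(n^{1/2-\beta'})$ for some $\beta'>0$. Feller's theorem with $t=1$ and $v=\sigma^2/2$ shows that $S_n>\sigma na_n+\sqrt{n/\log\log n}$ infinitely often. By \eqref{eq:critlow}, $T_n(r)>\sigma a_n$ infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}(ii) and (iii)]
(ii) Let $A$ be a finite $\eta/4$-net of $F$, and fix $0<r\le1$ with $2\kappa r\le\eta/8$. Let $Y'$ be an independent copy of $Y$. For a pair $e\in A\times A$, define
\[
M^e:=\tfrac12\big(|\zeta_e(Y)-\zeta_e(Y')|-2\kappa r(L(Y)+L(Y'))\big)_+,\qquad M:=\sum_eM^e .
\]
Suppose that $d(o,Y)$ is large and $\max_{x,x'\in F}|d(x,Y)-d(x',Y)|\ge\eta$. Then some pair in $A$ has a difference of at least $\eta/2$, and so $|\zeta_e(Y)|\ge\eta L(Y)/4$. If also $Y'$ lies in a fixed ball of mass at least $\frac12$, then $M\ge\eta L(Y)/32$. Thus $\P(M>\eta t/32)\ge\frac\eta2\P(L(Y)>t)$ for large $t$. In particular $M$ is unbounded, and there is an integer $m$ with
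\[
\P(L(Y)>t)\le m\,\P(mM>t)\qquad\text{for all }t\ge0.
\]
We use a domination argument from \cite[Chapter~3]{KW}. Assign each index independently to one of $m$ classes, uniformly at random. The variable $L_i\mathbf 1\{i\text{ is in a given class}\}$ is stochastically smaller than $mM$. Let $M_i$ be IID copies of $M$. A coupling, the contraction principle and a union bound over the classes give
\begin{equation}\label{eq:dom}
\P(|\Sigma_n|>m^2t)\le2m\,\P\Big(\Big|\sum_{i\le n}\tau_iM_i\Big|>t\Big).
\end{equation}

Now suppose that $\limsup T_n(r)/\alpha_n<\infty$ with positive probability. Fix $e$, and put $V_k:=2^{k+1}D_{2^{k+1}}(e;r)$. For some $C$, with positive probability $|V_k|\le Cc_{2^k}$ eventually. By L\'evy's conditional Borel--Cantelli lemma, with positive probability
\begin{equation}\label{eq:condBC}
\sum_k\P\big(|V_k|>Cc_{2^k}\ \big|\ Y_1,\ldots,Y_{2^k}\big)<\infty .
\end{equation}
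To bound these terms from below, pair each $Y_i$, $2^k<i\le2^{k+1}$, with an independent copy $Y_i'$, and form $M_i^e$. Condition further on the unordered pairs $\{Y_i,Y_i'\}$, and on $Y_i$ itself whenever $M_i^e=0$. Each remaining $Y_i$ is chosen from its pair by an independent fair sign. By \eqref{eq:decomp}, choosing the member with the larger value of $\zeta_e$ increases $V_k$ by at least $2M_i^e$.

By Lemma~\ref{lem:harris}(b), the $k$th term of \eqref{eq:condBC} is therefore at least the deterministic number $\frac14\P(|\sum_{i\le2^k}\tau_iM_i^e|>Cc_{2^k})$. These numbers are then summable for every $e$. The triangle inequality, \eqref{eq:dom} and Lemma~\ref{lem:adm}(a) show that $\alpha_n$ is admissible, a contradiction.

(iii) The sequence $\alpha_n:=\eps_n$ is a scale. If the series diverges, this scale is not admissible by Lemma~\ref{lem:adm}(b), and (ii) applies. Suppose the series converges, and define $\pi_j$ as in Lemma~\ref{lem:adm}. Since $c_n/n^{1-\beta}$ is non-decreasing and $\beta<1/2$,
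\[
\sum_k\frac{2^k\,\E\min(L(Y),c_{2^k})^2}{c_{2^k}^2}\le\sum_k2^k\P(L(Y)>c_{2^k})+\sum_j\pi_j\sum_{k:\,2^k\ge j}2^k\Big(\frac j{2^k}\Big)^{2-2\beta}\le C\sum_jj\pi_j<\infty .
\]
By truncation, Chebyshev's inequality and Lemma~\ref{lem:adm}(a), the scale is admissible. The same bound gives $\sum_kv_k(x,x')/\phi_k^2<\infty$. As $e^{-t}\le1/t$, we get $\sigma_\alpha=0$, and (i) applies.
\end{proof}

\subsection{Proof of the existence and impossibility results}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(i)]
In each of the three cases, $L$ is uniformly integrable over $\mathcal M_j:=\{\mu:\int\Phi(d(o,y))\,d\mu(y)\le j\}$. Apply Chung's theorem to $L$ and to the functions $\zeta_{z,o}$, with $z$ in a fine finite net of $B_j(o)$. With \eqref{eq:lip} for $B_j(o)$, this gives integers $N_1<N_2<\cdots$ such that
\[
\sup_{\mu\in\mathcal M_j}\P\Big(\sup_{n\ge N_j}\sup_{B_j(o)}|W_n-W|>\frac1{2j}\Big)\le2^{-j}.
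\]
Put $\eps_n:=1/j$ for $N_j\le n<N_{j+1}$. Any $\mu\in\Pcal_\Phi(X)$ lies in $\mathcal M_j$ for all large $j$. By \eqref{eq:onesided}, the ball $B_j(o)$ eventually contains $F$ and the minimizers of $W_n$. By Borel--Cantelli, $T_n(0)\le\eps_n$ eventually.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(ii)]
Choose $r>0$ with $d(x,y_j)-d(x',y_j)\ge8r$ for all $j$, so that also $d(x,x')\ge8r$. We work with finite measures $\nu=\mu_0+\lambda$, where $\lambda\ge0$. Their mean sets and samples are those of their normalizations. Put
\[
\theta(\nu):=\min_{z\in B_r(x)}\int\zeta_{z,o}\,d\nu-\min_{z\in B_r(x')}\int\zeta_{z,o}\,d\nu .
\]
By \eqref{eq:onesided}, there is $\delta>0$ such that $F_p(\nu)\subseteq B_r(x)\cup B_r(x')$ whenever $\int L\,d\lambda\le\delta$. For such $\nu$, the set $F_p(\nu)$ meets both balls if $\theta(\nu)=0$, and it lies in $B_r(x)$ if $\theta(\nu)<0$.

The increment $\theta(\nu+\lambda')-\theta(\nu)$ lies between the infimum and the supremum of $\int\zeta_{z,z'}\,d\lambda'$ over $z\in B_r(x)$ and $z'\in B_r(x')$. So $\theta$ is Lipschitz for the norm $\int L\,d|\cdot|$. Adding mass $t>0$ at $x$ strictly decreases $\theta$, by at most $Ct$. For large $j$, adding mass $s$ at $y_j$ increases $\theta$ by at least $sL(y_j)/C$, because $d(z,y_j)-d(z',y_j)\ge6r$. By the intermediate value theorem, the effect on $\theta$ of mass $t$ at $x$ is exactly canceled by some mass $s$ at $y_j$ with $sL(y_j)\le C't$. Since $p>1$, we have $L(y_j)\to\infty$, so $s$ can be made arbitrarily small.

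Suppose that estimators $\hat F_n$ converge in probability on all of $\Pcal_\Phi(X)$. Start from $\nu_1:=\mu_0$ and $n_0:=1$. Given $\nu_k$ with $\theta(\nu_k)=0$, put $\nu_k':=\nu_k+t_k\delta_x$, where
\[
t_k:=2^{-k}\min\Big\{\frac{\delta}{L(x)+C'},\ \frac1{20n_{k-1}}\Big\}.
\]
Then $F_p(\nu_k')\subseteq B_r(x)$. So there is $n_k>n_{k-1}$ such that, under $\nu_k'$, the set $\hat F_{n_k}$ misses $B_{2r}(x')$ with probability at least $0.9$. Now form $\nu_{k+1}$ by adding a mass $s_k\le2^{-k}/(20n_k)$ at a sufficiently distant $y_j$, so that $\theta(\nu_{k+1})=0$ and $s_kL(y_j)\le C't_k$.

The total added mass $\lambda$ satisfies $\int L\,d\lambda\le\delta$. So the limit $\nu$ lies in $\Pcal_\Phi(X)$ after normalization, and $\theta(\nu)=0$. Hence $F_p(\nu)$ meets $B_r(x')$. But $\nu-\nu_k'$ has mass at most $1/(10n_k)$, so the laws of the two samples of size $n_k$ differ by at most $0.1$ in total variation. Under $\nu$, therefore, $\dH(\hat F_{n_k},F_p(\nu))\ge r$ with probability at least $0.8$ for every $k$. This is a contradiction.
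\end{proof}

\appendix

\section{Counterexamples}\label{sec:examples}

We first realize a general Lipschitz objective as a Fr\'echet functional.

\begin{lemma}\label{lem:realize}
Let $Z$ and $S$ be compact metric spaces of diameter at most $2$. Let $\psi:Z\times S\to[-1,1]$ be $1$-Lipschitz in each variable, and let $\nu$ be a distribution on $S$. There is a compact metric space $X=Z\sqcup(S\times\{1,2,3\})$, with $\Ncal_X\le\Ncal_Z+3\Ncal_S$, such that $d^p(z,(s,i))=10^p+\psi(z,s)$. If $\mu$ is the product of $\nu$ and the uniform law on $\{1,2,3\}$, then $F_p(\mu)$ is the set of minimizers of $\int\psi(\cdot,s)\,d\nu(s)$ in $Z$.
\end{lemma}

\begin{proof}
Keep the given metrics on $Z$ and on each copy of $S$, and put points of different copies at distance $18$. The distances $(10^p+\psi(z,s))^{1/p}$ lie in $[9,11]$ and are $1$-Lipschitz in each variable, so the triangle inequality holds. The expected $p$th power of the distance to $Y$ is at most $10^p+1$ on $Z$. Elsewhere it is at least $\frac23\,18^p>10^p+1$.
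\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(iii)]
Put $h_0:=0$, and for $j\ge1$ put $h_j:=\lfloor H(2^{-j})\rfloor$ and $m_j:=\min\{h_j-h_{j-1},8^j\}$. Since $\sqrt{h_j}\le\sum_{i\le j}\sqrt{h_i-h_{i-1}}$,
\[
\int_{2^{-J}}^1\sqrt{H(u)}\,du\le1+2\sum_{j\le J}2^{-j}\sqrt{h_j-h_{j-1}} .
\]
Either $m_j=h_j-h_{j-1}$ for all large $j$, or $2^{-j}\sqrt{m_j}=2^{j/2}$ infinitely often. In both cases
\[
\ell:=\limsup_{J\to\infty}\frac1{\sqrt{\log J}}\sum_{j\le J}2^{-j}\sqrt{m_j}>0 .
\]

\emph{The space.} For an index $j_0\ge1$ chosen below, let $S:=\prod_{j\ge j_0}\{0,1\}^{m_j}$, with the uniform law $\nu$. Two points are at distance $2^{-j}$ if they first differ in block $j$. For $2^{-j-1}\le u<2^{-j}$ we have $\Ncal_S(u)\le2^{h_j}\le e^{H(u)}$, and $\Ncal_S(u)=1$ for $u\ge\frac12$. Let $Z$ be a copy of $S$ together with a point $*$ at distance $1$ from it. For $w,s\in\{0,1\}^m$, put $\chi_w(s):=(-1)^{w\cdot s}$ if $w\ne0$, and $\chi_0:=0$. Define
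\[
\psi(*,s):=0,\qquad\psi(z,s):=\sum_{j\ge j_0}2^{-j-2}\chi_{z_j}(s_j).
\]
Lemma~\ref{lem:realize} gives a space with $\Ncal_X\le5e^H$. Every $\psi(z,\cdot)$ has mean zero, so $F=Z$ and $0<\sigma\le\sqrt2\,2^{-j_0}$. Let $s^1,\ldots,s^n$ be the $S$-components of the sample. Since $B_{1/2}(*)=\{*\}$,
\[
T_n(\tfrac12)\ge\Theta_n:=\frac1n\sum_{j\ge j_0}2^{-j-2}\max_{w\in\{0,1\}^{m_j}}\Big(-\sum_{i\le n}\chi_w(s^i_j)\Big),
\]
and each maximum is non-negative.

\emph{One block.} Consider a block of size $m$ with $1\le m\le n$. The sums $V_w:=-\sum_i\chi_w(s_j^i)$, for $w\ne0$, are pairwise independent simple random walks at time $n$. There is an absolute $b_0>0$ such that such a walk is at least $b_0\sqrt t$ at any time $t\ge1$ with probability at least $\frac14$. Split the steps into $\lceil m/2\rceil$ groups of size $\lfloor n/\lceil m/2\rceil\rfloor$ and a remainder, whose sum is non-negative with probability at least $\frac12$. This shows that
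\[
\P\big(V_w\ge\tfrac12b_0\sqrt{nm}\big)\ge\tfrac12\,4^{-\lceil m/2\rceil}\ge2^{-m-2}.
\]
The expected number of $w\ne0$ for which this event occurs is at least $\frac18$. By pairwise independence and the second moment method, it occurs for some $w$ with probability at least $\frac19$. So the expected maximum is at least $b_0\sqrt{nm}/18$.

\emph{Conclusion.} For $n=8^J$ we obtain $\E\Theta_n\ge b_1n^{-1/2}\sum_{j_0\le j\le J}2^{-j}\sqrt{m_j}$, with $b_1:=b_0/72$. Moreover $\log\log n\sim\log J$, and $\Var\,\Theta_n=O(1/n)$ by the Efron--Stein inequality. Choose $0<c<b_1\ell$, and then $j_0$ with $\sqrt2\,2^{-j_0}<c$. Along a subsequence, $\P(T_n(\frac12)>ca_n)\to1$.
\end{proof}

\begin{proposition}\label{prop:flat}
For every $p\ge1$ there are a compact space with $\Ncal_X(u)=O(1/u)$ and a measure $\mu$ such that $F$ has two points, $\sigma>0$, and $\sigma a_n$ is strongly consistent.
\end{proposition}

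\begin{proof}
Let $w(t):=\exp(-\exp(t^{-2}))$ for $t\in(0,1]$ and $w(0):=0$, which is $1$-Lipschitz. Apply Lemma~\ref{lem:realize} with $Z=[-1,1]$, with $S=\{\pm1\}$ carrying the uniform law, and with $\psi(z,s):=\frac12(zs+w(1-|z|))$. Then $F=\{\pm1\}$ and $\sigma=\sqrt2$.

Let $\bar s_n$ be the mean of the sampled signs, and put $t_n:=(\log\log n)^{-1/2}$, so that $w(t_n)=1/n$. By \eqref{eq:onesided}, the minimizers of $W_n$ eventually lie in $Z$. Evaluating $W_n$ at $\pm(1-t_n)$ shows that, for each $r>0$, eventually
\[
T_n(r)\le(1-t_n/2)|\bar s_n|+1/n .
\]
Feller's theorem with $t=4$ gives $|\bar s_n|\le\sqrt2\,a_n(1+o(t_n))$. Hence $T_n(r)<\sigma a_n$ eventually.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} A. de Acosta, J. Kuelbs and M. Ledoux. An inequality for the law of the iterated logarithm. In \emph{Probability in Banach Spaces IV}, Lecture Notes in Math. 990, Springer, 1983.

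\bibitem{BJ} M. Blanchard and A. Q. Jaffe. Fr\'echet mean set estimation in the Hausdorff metric, via relaxation. \emph{Bernoulli} 31 (2025). Numbering follows arXiv:2212.12057.

\bibitem{CHT} V. Chernozhukov, H. Hong and E. Tamer. Estimation and confidence regions for parameter sets in econometric models. \emph{Econometrica} 75 (2007), 1243--1284.

\bibitem{Chung} K. L. Chung. The strong law of large numbers. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 1951, 341--352.

\bibitem{DP} A. Dembo and Y. Peres. A topological criterion for hypothesis testing. \emph{Ann. Statist.} 22 (1994), 106--117.

\bibitem{Einmahl} U. Einmahl. A generalization of Strassen's functional LIL. \emph{J. Theoret. Probab.} 20 (2007), 901--915. arXiv:math/0601613.

\bibitem{EL} U. Einmahl and D. Li. Characterization of LIL behavior in Banach space. \emph{Trans. Amer. Math. Soc.} 360 (2008), 6677--6693. Numbering follows arXiv:math/0608687.

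\bibitem{EvansJaffe} S. N. Evans and A. Q. Jaffe. Limit theorems for Fr\'echet mean sets. \emph{Bernoulli} 30 (2024), 419--447.

\bibitem{FellerInf} W. Feller. A limit theorem for random variables with infinite moments. \emph{Amer. J. Math.} 68 (1946), 257--262.

\bibitem{FellerLIL} W. Feller. The law of the iterated logarithm for identically distributed random variables. \emph{Ann. of Math.} 47 (1946), 631--638.

\bibitem{Harris} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{HEH} S. Hundrieser, B. Eltzner and S. F. Huckemann. A lower bound for estimating Fr\'echet means. arXiv:2402.12290, 2024.

\bibitem{Jaffe} A. Q. Jaffe. Fr\'echet means in infinite dimensions. arXiv:2410.17214, 2024.

\bibitem{KW} S. Kwapie\'n and W. A. Woyczy\'nski. \emph{Random Series and Stochastic Integrals: Single and Multiple}. Birkh\"auser, 1992.

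\bibitem{LT88} M. Ledoux and M. Talagrand. Characterization of the law of the iterated logarithm in Banach spaces. \emph{Ann. Probab.} 16 (1988), 1242--1264.

\bibitem{LT91} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Miyazaki} R. Miyazaki. Inference for Fr\'echet mean sets. arXiv:2610.18646, 2026.

\bibitem{MS} S. J. Montgomery-Smith. The distribution of Rademacher sums. \emph{Proc. Amer. Math. Soc.} 109 (1990), 517--522.

\bibitem{Schotz} C. Sch\"otz. Strong laws of large numbers for generalizations of Fr\'echet mean sets. \emph{Statistics} 56 (2022), 34--52.

\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{Ziezold} H. Ziezold. On expected figures and a strong law of large numbers for random elements in quasi-metric spaces. In \emph{Trans. Seventh Prague Conference}, 1977, 591--602.

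\end{thebibliography}

\end{document}
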